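\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Optimal fillings of flip cycles in plabic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balitskiy and Wellman proved that every loop of moves between reduced plabic graphs decomposes into cycles of length 4, 5, and 10. We determine how many such cycles are needed. For any connectivity with $n$ strands and helicity $k$, and $\kappa=\min(k,n-k)$, a loop of length $L$ decomposes into $O(\kappa^2nL)$ quadrilaterals and $O(\kappa L)$ pentagons and decagons. The same holds for square moves and for triple crossing diagrams, and both coefficients are optimal up to an absolute constant. For fine zonotopal tilings of the cyclic zonotope $Z(n,d)$, we show that $\frac{n-d-1}{2d+4}L$ cycles of length $2d+4$ suffice, and that this coefficient is exactly optimal. We also confirm a conjecture of Balitskiy and Wellman on double wiring diagrams.
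\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The diagrams of a given class, together with a rule for changing a diagram locally, form a \emph{flip graph}. Once such a graph is known to be connected, one asks for its diameter. Once its fundamental group is known to be generated by certain short cycles, there is a similar quantitative question: how many short cycles does it take to contract a loop of length $L$? In other words, what is the isoperimetric inequality of the 2-complex obtained by filling in the short cycles? A model example is the graph of the $N$-dimensional cube, where a loop is contracted by freezing the coordinates one at a time, at the cost of $O(NL)$ squares (see~\cite{Dot} for sharp results).

We answer this question for the four flip graphs studied by Balitskiy and Wellman~\cite{BW}:
\begin{itemize}
\item fine zonotopal tilings of the cyclic zonotope $Z(n,d)$, $n>d$, where a flip retiles a copy of $Z(d+1,d)$;
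\item reduced trivalent plabic graphs of a fixed connectivity, with Postnikov's white, square, and black moves~\cite{Pos};
\item reduced bipartite plabic graphs of a fixed connectivity, with square moves;
\item minimal triple crossing diagrams of a fixed connectivity, with Thurston's $2\leftrightarrow2$ moves~\cite{Thu}.
\end{itemize}
In the last three cases the connectivity is arbitrary. We write $n$ for its size and $k$ for its helicity, so that it indexes a positroid cell in the Grassmannian of $k$-planes in $\mb R^n$, and we put $\kappa=\min(k,n-k)$.

The main theorem of~\cite{BW} says that the fundamental group of the first graph is generated by cycles of sizes $4$ and $2d+4$, and those of the other three by cycles of sizes $4$, $5$, and $10$. The case $d=2$ is due to Henriques and Speyer~\cite{HS}. The homotopy types of the associated Baues posets were found by Sturmfels and Ziegler~\cite{SZ} for cyclic zonotopes, and by Olarte and Santos~\cite{OS} for plabic graphs of the cyclic connectivity $\pi(n,k)\colon i\mapsto i+k$. These results are qualitative, and we know of no earlier polynomial bound on the number of short cycles needed for plabic graphs. Our main theorem makes every part of \cite[Theorem~1.1]{BW} quantitative.

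\begin{theorem}\label{main}
There is an absolute constant $C$ such that every loop of length $L$ in one of these flip graphs is, in the fundamental group of the graph, a product of conjugates of at most the following numbers of short cycles.
\begin{enumerate}
\item Fine zonotopal tilings of $Z(n,d)$: $(2d+3)\binom n{d+1}L$ cycles of size $4$, and $\frac{n-d-1}{2d+4}L$ of size $2d+4$.
\item Reduced trivalent plabic graphs: $C\kappa^2nL$ cycles of size $4$, and $C\kappa L$ of sizes $5$ and $10$.
\item Reduced bipartite plabic graphs: $C\kappa^2nL$ cycles of size $4$, and $C\kappa L$ of size $5$.
\item Triple crossing diagrams: $C\kappa^2nL$ cycles of size $4$, and $C\kappa L$ of sizes $5$ and $10$.
\end{enumerate}
\end{theorem}

The short cycles are those of~\cite{BW}, and we regard them as boundaries of 2-cells. A quadrilateral only records that two flips commute, so we count the other cells separately and call them \emph{large}. Let $\delta(L)$ be the least number of cells that suffices for every loop of length at most $L$. Let $\delta^*(L)$ be the same quantity when only large cells are counted.

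\begin{theorem}\label{sharp}
The bounds of Theorem~\ref{main} are optimal in the following sense.
\begin{enumerate}
\item For $Z(n,d)$, put $M=\binom n{d+1}$. If $L$ is a multiple of $2M$, then
\[
\delta^*(L)=\frac{n-d-1}{2d+4}\,L,\qquad \delta(L)\ge \frac{M-1-(d+1)(n-d-1)}{4}\,L.
\]
\item There are absolute constants $c,L_0>0$ such that, in each of the other three flip graphs with connectivity $\pi(n,k)$, where $n\ge8$ and $\kappa\ge2$, all $L\ge L_0$ satisfy
\[
\delta^*(L)\ge cL\min(L^{1/3},\kappa),\qquad \delta(L)\ge cL\min(L,\kappa^2n).
\]
\end{enumerate}
\end{theorem}

Thus, in the setting of part (2), $\delta(L)=\Theta(\kappa^2nL)$ for $L\ge\kappa^2n$ and $\delta^*(L)=\Theta(\kappa L)$ for $L\ge\kappa^3$. For shorter loops we prove $\delta(L)=O(L^4)$ and $\delta^*(L)=O(L^2)$, independently of $n$ and of the connectivity (Corollary~\ref{uniform}). We do not know the exact order in that range.

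Zonotopal tilings are treated in Section~\ref{Z}, by sweeping one direction at a time out of the tiling. As in~\cite{BW}, we reach plabic graphs through Galashin's theorem~\cite{Gal} that they are cross-sections of tilings of $Z(n,3)$. The difficulty is that lifting a loop to tilings makes it longer. In Section~\ref{lifting} we use random triangulations to keep the loss to a constant factor near the relevant cross-section. Losing that factor at every sweep would give an exponential bound. In Section~\ref{plabic} we avoid this by means of a retraction which restores the original length after each sweep, and which also reduces every connectivity to the cyclic one. Parts (3) and (4) of Theorem~\ref{main} follow in Section~\ref{tcd}, and the lower bounds are in Section~\ref{lower}. The appendix proves the conjecture on double wiring diagrams from \cite[Section~7]{BW}.

\section{Fillings for Zonotopal Tilings}\label{Z}

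We first fix some language. A \emph{loop} $\gamma$ is a closed walk in a flip graph, and $|\gamma|$ is its length. It is \emph{trivial} if it is contractible in the graph itself. Flip graphs are simple, so loops of length at most $2$ are trivial.

\begin{definition}
A \emph{$(q,p)$-filling} of a loop is an expression of it, in the fundamental group of the graph, as a product of conjugates of the boundaries of at most $q$ quadrilaterals and at most $p$ large cells. We write $\gamma\sim_{q,p}\gamma'$ if $\gamma\beta\gamma'^{-1}\beta^{-1}$ has a $(q,p)$-filling for some path $\beta$.

A map between the vertex sets of two of our complexes is \emph{short} if it takes each edge to an edge or a vertex, and takes the boundary of each cell either to a trivial loop or to the boundary of a cell of the same kind (quadrilateral or large).
\end{definition}

Short maps can be composed, do not increase length, and preserve $(q,p)$-fillings.

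Let $v_1,\dots,v_n\in\mb R^d$ have all maximal minors positive, as the vectors $(1,t_i,\dots,t_i^{d-1})$ do for $t_1<\dots<t_n$. The \emph{cyclic zonotope} is $Z(n,d)=\sum_i[0,v_i]$. A sign vector $X\in\{+,-,0\}^n$ determines the zonotope
\[
\tau_X=\sum_{i\in X^+}v_i+\sum_{i\in X^0}[0,v_i],
\]
where $X^+$ and $X^0$ are the positions of the pluses and zeros. We call $X^0$ the \emph{type} of $X$ and $h(X)=|X^+|$ its \emph{height}. A \emph{fine zonotopal tiling}, or just \emph{tiling}, is a face-to-face subdivision of $Z(n,d)$ into \emph{tiles} $\tau_X$ with $|X^0|=d$.

Suppose that $|Y^0|=d+1$ and that $\tau_Y$ is the union of $d+1$ tiles, each obtained by putting a sign in place of one zero of $Y$. The \emph{flip} with support $Y$ reverses these $d+1$ signs. Its type and height are those of $Y$. The complex $\mb Z_{n,d}$ consists of the flip graph, a quadrilateral for every two available flips with no tile in common, and a $(2d+4)$-gon for the tilings of any sub-zonotope $\tau_W$ with $|W^0|=d+2$, the rest of the tiling being fixed.

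Given a tiling $\Delta$, discard the tiles with $X_n=0$ and erase the last coordinate of the others. This gives a tiling $\Delta'$ of $Z(n-1,d)$. Let $U\subseteq\Delta'$ be the set of tiles which had $X_n=+$. For tiles of $\Delta'$, write $X\to X'$ if they share a facet at which $v_n$ points from $\tau_X$ into $\tau_{X'}$. A \emph{filter} is a set of tiles closed under following arrows. The next statement is the standard description of deletion and expansion; see~\cite{Zie} and \cite[Sections~3, 4, and~9]{DKK}.

\begin{fact}\label{deletion}
The map $\Delta\mapsto(\Delta',U)$ is a bijection onto the pairs consisting of a tiling of $Z(n-1,d)$ and a filter in it. Its inverse translates $U$ by $v_n$ and fills the gap with prisms. Flips with $Y_n=0$ correspond to adding or removing one tile of $U$. Flips with $Y_n=+$ (resp.\ $Y_n=-$) correspond to flips of $\Delta'$ all of whose tiles lie in $U$ (resp.\ outside $U$).
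\end{fact}

The relation $\to$ is known to be acyclic~\cite{DKK}. We need a linear extension of it that does not depend on the tiling and that also orders the supports of flips. For a sign vector $X$ of length $n-1$, put
\[
\widehat X_i=(-1)^{|\{z\in X^0\,:\,z>i\}|}X_i\in\{-1,0,1\}.
\]
Write $X\prec X'$ if $\widehat X_i<\widehat X'_i$ at the largest index $i$ where $X$ and $X'$ differ. This is a total order.

\begin{lemma}\label{order}
Let $X$ have $d$ or $d+1$ zeros, and let $F$ be the sign vector of a facet of $\tau_X$. If $v_n$ points into $\tau_X$ at this facet then $F\prec X$, and otherwise $X\prec F$.
\end{lemma}

\begin{proof}
Let $\lambda(u)$ be the determinant whose columns are the $v_z$, $z\in F^0$, in increasing order, followed by $u$. Then $\lambda(v_n)>0$, and for $i\notin F^0$ the sign of $\lambda(v_i)$ is $(-1)^{|\{z\in F^0:z>i\}|}$. The vector $v_n$ points inward exactly when the facet minimizes $\lambda$ on $\tau_X$, that is, when $\widehat F_i=-1$ for all $i\in X^0\setminus F^0$. Otherwise $\widehat F_i=1$ for all these $i$. They are the indices where $F$ and $X$ differ, and $\widehat X_i=0$ at each of them.
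\end{proof}

In particular, $X\to X'$ implies $X\prec X'$. We may therefore remove the tiles from $U$ in increasing order. This gives a path, the \emph{sweep} of $\Delta$, which ends at $\Delta^\flat=(\Delta',\emptyset)$. Applying $\flat$ to a path gives a path in a copy of $\mb Z_{n-1,d}$, in which the flips with $Y_n=0$ have disappeared.

\begin{lemma}\label{strip}
Let $e$ be a flip from $\Delta_0$ to $\Delta_1$ with support $Y$. The loop formed by $e$, $e^\flat$, and the two sweeps has a filling by the following cells.
\begin{itemize}
\item If $Y_n=+$, one $(2d+4)$-gon, whose flips have height $h(Y)$ or $h(Y)-1$.
\item For each tile $X$ of $\Delta_0'$, at most $2d+3$ quadrilaterals, each spanned by the removal of $X$ and by a flip of height $h(Y)$ or $h(Y)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Every linear extension of $\to$ on $U$ is a possible order of removal. Two linear extensions are related by transposing, once each, the pairs of tiles on which they disagree. The tiles of such a pair share no facet, so each transposition is a quadrilateral.

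If $Y_n=0$, we may assume that $e$ removes a tile from $U$. Then $e$ followed by the sweep of $\Delta_1$ is an order of removal for $\Delta_0$. It differs from the sweep of $\Delta_0$ only in the position of that tile. This costs at most one quadrilateral for each other tile.

If $Y_n=-$, the two sweeps remove the same tiles in the same order, and each removal commutes with $e$.

Let $Y_n=+$, and let $Y'$ be $Y$ without its last coordinate. In either tiling, call the $d+1$ tiles inside $\tau_{Y'}$ \emph{inner} and the other tiles of $U$ \emph{outer}. Remove first the outer tiles preceding $Y'$, then the inner tiles, and then the remaining outer tiles, each group in increasing order. A facet shared by an inner and an outer tile is a facet of $\tau_{Y'}$, so Lemma~\ref{order} shows that this is a linear extension. It disagrees with the sweep only on pairs of an inner and an outer tile. Changing both sweeps in this way costs at most $2(d+1)$ quadrilaterals per outer tile.

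The two new paths remove the outer tiles in the same order. Each such removal commutes with the flip $(Y',+)$ or $(Y',-)$, which costs one more quadrilateral per outer tile. The loop that remains consists of these two flips and of $d+1$ inner removals on each side. It is the $(2d+4)$-gon of the sub-zonotope $\tau_{(Y',0)}$. Finally, $h(Y')=h(Y)-1$ and inner tiles have height $h(Y')$ or $h(Y')+1$, which gives the statements about heights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We induct on $n$. For $n=d+1$ the flip graph is a single edge. Let $n>d+1$, and let $\gamma$ have length $L$. For $x\in[n]$, let $L_x$ count the flips of $\gamma$ whose type does not contain $x$. By averaging, $L_x\le\frac{n-d-1}{n}L$ for some $x$.

The vectors $v_2,\dots,v_n,(-1)^{d-1}v_1$ again have positive maximal minors, and they give the same zonotope and the same tilings up to translation. So we may assume $x=n$. By the central symmetry $X\mapsto-X$, we may also assume that at most $L_n/2$ flips of $\gamma$ have $Y_n=+$. Applying Lemma~\ref{strip} to every edge gives $\gamma\sim_{q,p}\gamma^\flat$ with $q=(2d+3)\binom{n-1}dL$ and $p=L_n/2$.

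The loop $\gamma^\flat$ has length $L_n$, and we fill it by induction. In total we use at most $(2d+3)\bigl(\binom{n-1}d+\binom{n-1}{d+1}\bigr)L=(2d+3)\binom n{d+1}L$ quadrilaterals, and the number of large cells is at most
\[
\frac{L_n}2+\frac{n-d-2}{2d+4}L_n=\frac{n}{2d+4}L_n\le\frac{n-d-1}{2d+4}L.\qedhere
\]
\end{proof}

\section{Lifting Plabic Cycles to Zonotopal Tilings}\label{lifting}

We recall what we need about plabic graphs from~\cite{Pos,OPS,Gal,BW}. A \emph{plabic graph} is a graph in a disk with black and white internal vertices and with $n$ boundary vertices of degree one, numbered clockwise. The edges at the boundary vertices are its \emph{legs}. Its \emph{strands} turn left at white vertices and right at black ones, and they define its \emph{connectivity}, a decorated permutation $\pi$. All our graphs are reduced. In a \emph{trivalent} graph, every internal vertex has degree three, apart from the leaves at fixed points of $\pi$.

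Name each strand by the boundary vertex where it ends, and label each face by the set of strands that have it on their left. The labels are distinct $k$-subsets of $[n]$, where $k$ is the helicity. They are pairwise \emph{weakly separated}: for labels $I,J$ there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$.

Place the label $I$ at $\sum_{i\in I}v_i$, where $v_i=(1,t_i,t_i^2)$. The dual of a trivalent graph then becomes a planar simplicial complex, its \emph{plabic triangulation}, which we identify with the graph. Writing $Sa$ for $S\cup\{a\}$, white triangles have the form $(Sa,Sb,Sc)$ and black ones have the form $(Sab,Sac,Sbc)$. If at least three labels contain a given $(k-1)$-set, they are the vertices of a convex polygon made of white triangles, the \emph{white polygon} over that set. \emph{Black polygons} under $(k+1)$-sets are defined dually. For $\pi=\pi(n,k)$ and $0<k<n$, the triangulation has $k(n-k)+1$ vertices and covers a convex $n$-gon whose vertices are the cyclic intervals of length $k$.

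Each move involves four cyclically ordered strands $a,b,c,d$. A \emph{white} or \emph{black move} flips a diagonal in a polygon of that color. A \emph{square move} replaces a vertex $Sac$ whose neighbors are $Sab,Sbc,Scd,Sad$ by $Sbd$. The moves connect all trivalent graphs with connectivity $\pi$~\cite{Pos}.

The complex $\mb X_\pi$ of \cite[Theorem~4.7]{BW} has a quadrilateral for any two moves on disjoint sets of triangles. It also has a large cell for every subgraph with five legs and connectivity $\pi(5,j)$. For $j=1,4$ this is a pentagon, whose moves omit each of the five strands once. For $j=2,3$ it is a decagon, in which square moves alternate with moves of one color, and the omitted strand runs twice through the five strands in cyclic order. We abbreviate $\mb X_{\pi(n,k)}$ to $\mb X_{n,k}$.

\emph{Level} $j$ of a tiling $\Delta$ of $Z(n,3)$ is its cross-section $\sigma_j(\Delta)$ by the plane $x_1=j$. A tile of height $p$ gives a white triangle at level $p+1$ and a black triangle at level $p+2$. A flip of height $p$ performs a white move at level $p+1$, a square move at level $p+2$, and a black move at level $p+3$. It changes no other level.

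\begin{fact}\label{sections}
Let $\Delta$ be a tiling of $Z(n,3)$ and let $0<j<n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\sigma_j\colon\mb Z_{n,3}\to\mb X_{n,j}$ is surjective on vertices~\cite{Gal} and short \cite[Appendix]{BW}.
\item Level $j$ determines level $j+1$ up to the triangulation of the white polygons, and level $j-1$ up to that of the black polygons \cite[Lemma~3.6]{BW}.
\item Every square move in $\sigma_j(\Delta)$ is performed by a flip of $\Delta$ \cite[Lemma~3.5]{BW}.
\item Every white move in $\sigma_j(\Delta)$ can be performed by some flips of height at least $j$, followed by one flip of height $j-1$. Every black move can be performed by some flips of height at most $j-4$, followed by one flip of height $j-3$ \cite[Lemma~A.2]{BW}.
\end{enumerate}
\end{fact}

To lift a loop economically we need triangulations that change little when a polygon gains or loses a vertex. We use the randomized search trees of Seidel and Aragon~\cite{SA}; the next lemma is their bound on the expected number of rotations, stated for polygons.

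Choose a uniformly random total order of $[n]$. For a convex polygon with vertices indexed by $P\subseteq[n]$, let $t(P)$ be the \emph{canonical} triangulation, obtained by cutting off ears at the vertices in the chosen order. For $x\in P$, let $t_x(P)$ consist of the ear at $x$ together with $t(P\setminus x)$.

\begin{lemma}\label{treap}
For fixed $P$ and $x$, the expected flip distance between $t(P)$ and $t_x(P)$ is less than $2$.
\end{lemma}

\begin{proof}
Move $x$ to the front of the order one step at a time. Exchanging $x$ with its predecessor $y$ matters only if they are neighbors in the polygon that remains at that moment, and this polygon is not a triangle. If $w,x,y,z$ are consecutive in it, the exchange flips $xz$ to $wy$. So the distance is at most the number of diagonals of $t(P)$ at $x$. The distribution of $t(P)$ is invariant under cyclic shifts of the vertices, so this number has expectation $2(|P|-3)/|P|$.
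\end{proof}

\begin{lemma}\label{lift}
Let $0<k<n$. Every loop $\gamma$ in $\mb X_{n,k}$ equals $\sigma_k(\Gamma)$ for a loop $\Gamma$ in $\mb Z_{n,3}$ in which at most $9|\gamma|$ flips have height in $[k-3,k]$.
\end{lemma}

\begin{proof}
Call a flip \emph{relevant} if its height lies in $[k-3,k]$. Call $\Delta$ a \emph{good lift} of $G$ if $\sigma_k(\Delta)=G$ and the white polygons at level $k+1$ are triangulated canonically. Here the vertex $Ix$ of the polygon over $I$ is indexed by $x$. By Fact~\ref{sections}, good lifts exist, and two good lifts of $G$ agree at levels $k$ and $k+1$. They can be joined without relevant flips: using (b) and (d), match levels $k+2,k+3,\dots$ in turn by white moves, and then levels $k-1,k-2,\dots$ by black moves.

It therefore suffices, for each move $G\to H$ of $\gamma$, to pass from a good lift of $G$ to a good lift of $H$. A square or black move takes one relevant flip by (c) and (d), and does not affect the white triangles at level $k+1$.

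Consider a white move which replaces the diagonal $(Sa,Sc)$ by $(Sb,Sd)$. Level $k+1$ contains the black triangles $(Sab,Sac,Sbc)$ and $(Sac,Sad,Scd)$. So the neighbors of $Sac$ are $Sab,Sad$ in the white polygon over $Sa$, and $Sbc,Scd$ in the white polygon over $Sc$. Change the triangulations of these two polygons from $t$ to $t_c$ and $t_a$ respectively. By (d), each diagonal flip costs one relevant flip and leaves level $k$ unchanged.

Now the square move $Sac\to Sbd$ is available at level $k+1$, and the flip given by (c) performs our white move at level $k$. Afterwards the polygons over $Sa$ and $Sc$ have each lost an ear, and they are canonical. The polygons over $Sb$ and $Sd$ have each gained an ear at $Sbd$, so they carry the triangulations $t_d$ and $t_b$. Making them canonical gives a good lift of $H$.

The four polygons that were retriangulated depend only on $G$ and $H$, and not on the random order. By Lemma~\ref{treap}, the expected number of relevant flips is at most $1+4\cdot2=9$ per move. Some order achieves a total of at most $9|\gamma|$.
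\end{proof}

\section{Fillings in the Plabic Flip Graph}\label{plabic}

Encode a connectivity of helicity $k$ by its bounded affine permutation. This is the bijection $f\colon\mb Z\to\mb Z$ lifting $\pi$, with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, where $f(i)=i$ at a black leaf and $f(i)=i+n$ at a white leaf. Suppose $f(a)>f(b)$, where $b=a+1$. To add a \emph{bridge}, put a white vertex on leg $a$ and a black vertex on leg $b$, and join them. If a leg ends in a leaf, that leaf serves as the end of the bridge and, being now bivalent, is erased.

The resulting graph is reduced. Its permutation $f'$ is obtained from $f$ by exchanging the values at $a$ and $b$ periodically, and it has one inversion fewer \cite[Proposition~2.5]{Kar}. The old faces keep their labels. Adding the bridge is clearly a short map $\iota\colon\mb X_f\to\mb X_{f'}$.

We construct a left inverse by deleting an edge, as in Postnikov's description of the boundary of a positroid cell \cite[Section~18]{Pos}. For triangulations of a polygon it contracts a side, an operation familiar from the work on rotation distance that began with~\cite{STT}.

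\begin{lemma}\label{retraction}
There is a short map $r\colon\mb X_{f'}\to\mb X_f$ with $r\iota=\mathrm{id}$.
\end{lemma}

\begin{proof}
In this proof we name strands by their starting points. Exchanging the two colors reverses all strands, so the new labels are the complements of the usual labels of the recolored graph. Hence they are also weakly separated, and the descriptions in Section~\ref{lifting} apply to them.

We claim that the strands $a$ and $b$ share at most one edge. Such an edge separates faces $Sa$ and $Sb$, and is determined by them. Suppose that another one separates $S'a$ and $S'b$, and take $x\in S\setminus S'$ and $y\in S'\setminus S$. Since $b=a+1$, the cyclic order is either $a,b,x,y$ or $a,b,y,x$. In the first case $Sa$ and $S'b$ are not weakly separated, and in the second case $Sb$ and $S'a$ are not. This proves the claim.

If the two strands share an edge $e$ of $G\in\mb X_{f'}$, let $r(G)$ be obtained by deleting $e$ and erasing the bivalent vertices that appear. If $e$ was a leg, give each bare boundary vertex the leaf prescribed by $f$. In a graph $\iota(G_0)$ the edge $e$ is the bridge, so $r\iota(G_0)=G_0$.

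Suppose that $e$ exists in $G$, and consider a move $G\to H$.

\emph{Case 1: the move does not involve both $a$ and $b$.} Every edge at a vertex of the move is traversed by two of its four strands, so $e$ is not such an edge. Then $e$ persists in $H$, and $r(H)$ arises from $r(G)$ by the same move.

\emph{Case 2: the move involves cyclically ordered strands $a,b,c,d$.} We show that $e$ exists in $H$ and that $r(H)=r(G)$. Deleting $e$ amounts to contracting the dual edge and collapsing the triangles on it. For a white or black move, the dual edge is a side of the quadrilateral being retriangulated, and contracting it leaves one triangle for either diagonal. For a square move, the dual edge is $(Sac,Sbc)$ in one graph and $(Sbd,Sad)$ in the other. In both, the contraction leaves the quadrilateral $Sab,Sbc,Scd,Sad$ with the diagonal $(Sbc,Sad)$, with a white triangle at $Sab$ and a black one at $Scd$.

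The flip graph is connected, and moves preserve reducedness and connectivity. Starting from a graph $\iota(G_0)$, we conclude that $r$ is defined everywhere, takes values in $\mb X_f$, and sends edges to edges or vertices.

It remains to check the cells. If no move of a cell involves both $a$ and $b$, its image is a cell of the same kind. Otherwise, in a quadrilateral or a pentagon at most two moves survive, so the image is trivial. In a decagon, the surviving moves are the four that omit $a$ or $b$. These two strands are consecutive among the five, so in cyclic order the surviving moves are two square moves followed by two colored moves. Colored moves preserve the set of labels, so the second square move undoes the first. What remains has length $2$, so the image is trivial.
\end{proof}

Every $f$ other than $i\mapsto i+k$ has a descent. Adding bridges repeatedly, we obtain the following.

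\begin{corollary}\label{retract}
For every connectivity $\pi$ of size $n$ and helicity $k$, there are short maps $\iota\colon\mb X_\pi\to\mb X_{n,k}$ and $r\colon\mb X_{n,k}\to\mb X_\pi$ with $r\iota=\mathrm{id}$. The triangulation $\iota(G)$ contains $G$, with the same labels.
\end{corollary}

Adding a black leaf at $n$ identifies $\mb X_{n-1,k}$ with one of these complexes $\mb X_\pi$. The image of $\iota$ is then easy to recognize.

\begin{lemma}\label{collar}
Let $n\ge4$ and $1\le k\le n-2$. If $G\in\mb X_{n,k}$ contains a triangulation $G'\in\mb X_{n-1,k}$, then $G=\iota(G')$.
\end{lemma}

\begin{proof}
It suffices to show that $G'$ determines $G$. For $k=1$ they differ by one triangle. Let $k\ge2$. The triangulation $G$ has $k$ more vertices than $G'$, and these must be the $k$ cyclic intervals containing $n$. By Euler's formula it has $3k-1$ more edges. Each of them has a new endpoint, because $G'$ covers a convex polygon.

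The ends of an edge differ by one exchange. So two new vertices can be adjacent only if they are consecutive intervals, which gives $k-1$ candidate edges. An old neighbor of a new vertex $I$ lies on the boundary of $G'$, so it is one of the two cyclic $k$-intervals of $[n-1]$ that contain $I\setminus n$. This gives $2k$ further candidates. Hence all the candidates are edges.
\end{proof}

We can now prove Theorem~\ref{main}(2), with explicit constants. Note that $k(n-k)\le\kappa n$.

\begin{theorem}\label{trivalent}
Let $\pi$ have size $n$ and helicity $k$, and put $N=k(n-k)$. Every loop of length $L$ in $\mb X_\pi$ has a $(648\kappa NL,\,18\kappa L)$-filling. Moreover, the flip graph has diameter at most $4\kappa N$.
\end{theorem}

\begin{proof}
By Corollary~\ref{retract} we may assume $\pi=\pi(n,k)$. Exchanging colors identifies $\mb X_{n,k}$ with $\mb X_{n,n-k}$, so it suffices to prove the bounds with $n-k$ in place of $\kappa$. We induct on $n$. The complex is a point if $n\le3$ or $k\in\{0,n\}$, so we exclude these cases.

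\textbf{Step 1: sweeping.} Call a flip \emph{visible} if it changes level $k$, that is, if its height lies in $[k-3,k-1]$. In a tiling of $Z(n-1,3)$, every tile with height in this range gives a triangle at level $k-1$ or $k$. Level $j$ of that tiling has $j(n-1-j)+1$ vertices, and hence at most $2j(n-1-j)$ triangles. So there are at most $4N$ tiles whose removal is visible.

Let $\gamma$ have length $L$, and let $\Gamma$ be its lift from Lemma~\ref{lift}. Join $\Gamma$ to $\Gamma^\flat$ by the cells of Lemma~\ref{strip}, and apply the short map $\sigma_k$. A quadrilateral survives only if both its flips are visible, and a decagon only if it has a visible flip. Therefore a flip of $\Gamma$ contributes nothing unless its height lies in $[k-3,k]$. In that case it contributes at most $9\cdot4N$ quadrilaterals and one large cell. There are at most $9L$ such flips, so the loop $\gamma^\flat=\sigma_k(\Gamma^\flat)$ satisfies
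\begin{equation}\label{push}
\gamma\sim_{324NL,\;9L}\gamma^\flat .
\end{equation}

If $k=n-1$, level $k$ of $\Delta^\flat$ cuts only the prisms over boundary facets of $Z(n-1,3)$, and so does not depend on $\Delta$. Then $\gamma^\flat$ is constant and we are done. If $k\le n-2$, then $\sigma_k(\Delta^\flat)$ contains $\sigma_k(\Delta')$. By Lemma~\ref{collar}, $\gamma^\flat$ lies in $\iota(\mb X_{n-1,k})$.

\textbf{Step 2: restoring the length.} The loop $\gamma^\flat$ may be several times longer than $\gamma$. However, the short map $\iota r$ fixes it. Applying $\iota r$ to \eqref{push} gives $\iota r(\gamma)\sim_{324NL,\,9L}\gamma^\flat$, and hence
\[
\gamma\sim_{648NL,\;18L}\iota r(\gamma).
\]
Now $r(\gamma)$ is a loop of length at most $L$ in $\mb X_{n-1,k}$. By induction it has a filling with at most $648(n-k-1)NL$ quadrilaterals and $18(n-k-1)L$ large cells. This proves the first claim.

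For the diameter, the sweeps in Step 1 join every vertex of $\mb X_{n,k}$ to $\iota(\mb X_{n-1,k})$, or to a fixed vertex if $k=n-1$, in at most $4k(n-k)$ moves. More precisely, the count there gives at most $2(k-1)(n-k)+2k(n-k-1)\le2k(2(n-k)-1)$ moves. Summing over the steps of the induction, every vertex is within distance $2k(n-k)^2$ of one fixed vertex.
\end{proof}

\begin{corollary}\label{uniform}
Every loop of length $L$ in $\mb X_\pi$ has a $(CL^4,CL^2)$-filling, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
We may again assume $\pi=\pi(n,k)$. Consider the triangles of the initial triangulation that are destroyed at some time during the loop, and group them into components $R_i$ by adjacency along edges. Every move takes place inside one $R_i$, and moves in different components commute. At the cost of $L^2$ quadrilaterals, the loop becomes a product of loops $\gamma_i$ supported in the $R_i$, with $\sum|\gamma_i|=L$.

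The component $R_i$ has at most $4|\gamma_i|$ triangles. Filling in its holes gives a disk with at most $12|\gamma_i|$ boundary edges. The dual of this disk is a subgraph of a reduced graph, and so is itself a reduced trivalent plabic graph with at most $12|\gamma_i|$ legs. Apply Theorem~\ref{trivalent} inside it.
\end{proof}

\section{Square Moves and Triple Crossing Diagrams}\label{tcd}

Forgetting the triangulations of the black polygons identifies trivalent graphs modulo black moves with minimal triple crossing diagrams. The white and square moves become the $2\leftrightarrow2$ moves \cite[Lemmas~5.2 and~5.3]{BW}. Forgetting the triangulations of the white polygons as well gives bipartite plabic graphs with square moves.

Let $\mb T_\pi$ and $\mb Y_\pi$ be the corresponding complexes of \cite[Theorem~5.4 and Corollary~4.9]{BW}. Their quadrilaterals come from commuting moves, and their large cells are the images of those large cells of $\mb X_\pi$ that do not collapse to a point. In particular, the large cells of $\mb Y_\pi$ are pentagons. The forgetful maps
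\[
\mb X_\pi\longrightarrow\mb T_\pi\longrightarrow\mb Y_\pi
\]
are short.

\begin{lemma}\label{forget}
Every loop of length $L$ in $\mb T_\pi$ or $\mb Y_\pi$ is the image of a loop of length at most $17L$ in $\mb X_\pi$.
\end{lemma}

\begin{proof}
Triangulate all the forgotten polygons canonically, for a random order of $[n]$. A white move in $\mb T_\pi$ lifts to a single move. To lift a square move $Sac\to Sbd$, first make $Sac$ an ear in each of the at most four forgotten polygons containing it, keeping the rest of each polygon canonical. Then perform the square move, and make the at most four forgotten polygons containing $Sbd$ canonical. By Lemma~\ref{treap}, the expected number of moves is at most $1+8\cdot2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) and (4)]
Lift the loop by Lemma~\ref{forget}, fill it by Theorem~\ref{trivalent}, and project the filling.
\end{proof}

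The same argument extends Corollary~\ref{uniform} to $\mb T_\pi$ and $\mb Y_\pi$. The diameter bound of Theorem~\ref{trivalent} also holds in both.

\section{Lower Bounds}\label{lower}

A \emph{weight} $\omega$ assigns a number to each oriented edge, and changes sign when the edge is reversed. We extend it additively to paths. If $|\omega|\le K$ on the boundary of every cell, then any filling of the $t$-fold repetition of $\gamma$ uses at least $t|\omega(\gamma)|/K$ cells of nonzero weight.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
A tiling is determined by its restrictions to the $(d+1)$-subsets $S$ of $[n]$, each of which is one of two tilings. A flip of type $S$ changes only the restriction to $S$, and the central symmetry changes all of them. By \cite[Theorem~4.1]{Zie} there is a path that uses every type exactly once. It ends at the reflection of its starting point. Following it by its own reflection, we get a loop $\gamma$ with types $S_1,\dots,S_M,S_1,\dots,S_M$.

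For a $(d+2)$-set $Q$, restriction to $Q$ maps the flip graph to a $(2d+4)$-cycle. The image of $\gamma$ has length $2d+4$ and does not backtrack, so it winds once. The boundary of a $(2d+4)$-gon of type $Q$ also winds once. The boundary of any other cell uses at most two types contained in $Q$, and does not wind. So a filling of $\gamma^t$ has at least $t\binom n{d+2}$ large cells. Since $\binom n{d+2}/2M=\frac{n-d-1}{2d+4}$, this matches Theorem~\ref{main}(1).

Similarly, if $S,S'$ are types with $|S\cup S'|>d+2$, the restrictions to $S$ and $S'$ map the flip graph to a 4-cycle, around which $\gamma$ winds once. The only cells that wind around it are the quadrilaterals with these two types. There are $\frac M2\bigl(M-1-(d+1)(n-d-1)\bigr)$ such pairs, which gives the bound on $\delta$.
\end{proof}

For plabic graphs we work in $\mb Y_{n,k}=\mb Y_{\pi(n,k)}$, and by symmetry we assume $2\le k\le n/2$ and $n\ge8$. Below, $c$ denotes positive absolute constants. By \cite[Theorems~1.3--1.5]{OPS}, the vertices of $\mb Y_{n,k}$ are the maximal weakly separated collections $\mc C$ of $k$-subsets of $[n]$. The square move $Sac\to Sbd$ is available whenever $\mc C$ contains $Sac,Sab,Sbc,Scd,Sad$.

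Consequently it suffices to describe loops of square moves in weakly separated collections of $k'$-subsets of $[n']$, where $k'\le k$ and $n'-k'\le n-k$. Indeed, we can add the same $k-k'$ elements of $(n',n]$ to every label, and then extend the initial collection to a maximal one.

\begin{lemma}\label{area}
For every integer $1\le\ell\le k^2n$ there are a loop $\gamma$ of length at most $4\ell$ in $\mb Y_{n,k}$ and a weight $\omega$, bounded by an absolute constant on cell boundaries, with $|\omega(\gamma)|\ge c\ell^2$.
\end{lemma}

\begin{proof}
We find functions $\varphi,\psi$ of $\mc C$ that change by at most $4$ along each edge, and two independent sequences of at most $\ell$ moves. The first sequence will change $\varphi$ by at least $c\ell$ and keep $\psi$ constant, and the second will do the opposite. Let $\omega$ be the integral of $\varphi\,d\psi$ along the straight image of an edge in the $(\varphi,\psi)$-plane. On a loop it measures signed area, so it is bounded on cell boundaries. The commutator of the two sequences encloses area at least $c^2\ell^2$.

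If $k<256$, take $k'=2$ and $n'=n-k+2$, so that collections are triangulations of an $n'$-gon. Cut the polygon by a diagonal into two nearly equal parts and triangulate each as a fan. Each fan has at least $n/12$ diagonals. Let $\varphi$ and $\psi$ count the diagonals of the two fans that are present in $\mc C$. In each part, flip $\ell$ diagonals of the fan, or all of them if there are fewer.

If $k\ge256$, put $j=\lfloor k/8\rfloor$, $m=\lfloor n/4\rfloor$, $A=[m]$, and $B=(m,2m]$. Let $\rho(I)$ be the number of maximal runs of consecutive integers in $I$. In the spirit of the vertex coordinates in~\cite{GPW}, put
\[
\varphi(\mc C)=\sum_{I\in\mc C}\rho(I\cap A),\qquad \psi(\mc C)=\sum_{I\in\mc C}\rho(I\cap B).
\]
First consider $j$-subsets of $A$. The sets $[1,p]\cup[q+1,q+j-p]$, $p\le q$, form a maximal weakly separated collection with $\varphi\le2jm$. On the other hand, take a maximal weakly separated collection of $j$-subsets of the even numbers in $A$, and extend it to a maximal collection in $A$. It has $\varphi\ge j^2(\lfloor m/2\rfloor-j)\ge j^2n/32$. Since $j\ge32$, the two values differ by at least $j^2n/64$. By Theorem~\ref{trivalent}, the two collections are joined by a path of length at most $4j^2m\le k^2n$. Some subpath of length at most $\ell$ therefore changes $\varphi$ by at least $c\ell$.

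Now let $I_0,J_0$ be the initial $j$-intervals of $A,B$. Given maximal collections $\mc C_A,\mc C_B$ of $j$-subsets of $A,B$, consider the labels $I\cup J_0$ and $I_0\cup J$ for $I\in\mc C_A$ and $J\in\mc C_B$. They are weakly separated, since $I_0\setminus I<I\setminus I_0<J_0\setminus J<J\setminus J_0$. Running our subpath in $\mc C_A$, and a copy of it in $\mc C_B$, gives the two sequences.
\end{proof}

\begin{lemma}\label{pentagons}
For every even $m$ with $4\le m\le k$ there are a loop $\gamma$ of length at most $2m^3$ in $\mb Y_{n,k}$ and a weight $\omega$ with $|\omega(\gamma)|\ge cm^4$, such that $\omega$ vanishes on quadrilaterals and $|\omega|\le5$ on pentagons.
\end{lemma}

\begin{proof}
\textbf{The weight.} Let $A=[m]$, $B=(m,2m]$, and $g(S)=|S\cap(m,3m/2]|$. For a triple $T$, let $\chi(T)=1$ if $T\subseteq A$ and $\chi(T)=0$ otherwise. Give the move $Sac\to Sbd$ the weight $g(S)\varepsilon$, where
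\[
\varepsilon=\chi(abd)+\chi(bcd)-\chi(abc)-\chi(acd)\in\{-1,0,1\}.
\]
Opposite sides of a quadrilateral cancel. In a pentagon there is a five-element set $Q$ such that the changing labels are either all of the form $S_0\cup D$ or all of the form $S_0\cup(Q\setminus D)$, with $D$ a diagonal of the polygon $Q$. Up to a common sign, $\varepsilon$ is the change in the sum of $\chi$ over the triangles of a triangulation of $Q$. So the five values of $\varepsilon$ sum to zero. Since $g(S)-g(S_0)\in\{0,1\}$, the weight of the pentagon is at most $5$ in absolute value.

\textbf{The loop.} We use the standard encoding of double wiring diagrams~\cite{FZ} by weakly separated collections. Take a shuffle of a red and a blue reduced word for the longest element of $S_m$. The red letter $s_h$ exchanges the entries in positions $h,h+1$ of an ordering $u$ of $A$, which is initially increasing. The blue letters act in the same way on an ordering $v$ of $B$, which is initially decreasing. Let $u[h]$ be the set of the first $h$ entries of $u$. Collect the labels $u[h]\cup v[m-h]$, $0\le h\le m$, over all prefixes of the shuffle.

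If $I$ arises no later than $J$, then $I\setminus J$ precedes $J\setminus I$ within $A$ and follows it within $B$, because both words are reduced. So the collection is weakly separated. Commuting two adjacent letters does not change it, except that exchanging a red $s_h$ with a blue $s_{m-h}$ is a square move. That move has two strands in $A$ and two in $B$, so it has weight zero. A red braid move $s_hs_{h+1}s_h\to s_{h+1}s_hs_{h+1}$, acting on entries $a<b<c$, is the square move $Sbd\to Sac$, where
\[
S=u[h-1]\cup v[m-h-1]
\]
and $d$ is the entry of $v$ in position $m-h$. It has $\varepsilon=1$.

Let $P=(s_1)(s_2s_1)\cdots(s_{m-1}\cdots s_1)$. The identity $s_i(s_{m-1}\cdots s_1)=(s_{m-1}\cdots s_1)s_{i+1}$ takes one braid move, with $h=i$. Use it to bring the last factor of $P$ to the front, and repeat with the remaining factors, whose indices have been raised by one. This leads to a word $P'$ by $\binom m3$ braid moves in the direction above. Exactly $h(m-1-h)$ of them have index $h$, namely $m-1-h$ in each of the first $h$ rounds.

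Color $P$ and $P'$ red, let $V$ be a blue copy of $P$, and let $\gamma$ be the loop
\[
PV\longrightarrow P'V\longrightarrow VP'\longrightarrow VP\longrightarrow PV,
\]
in which the third arrow reverses the braid moves of the first. Each letter occurs fewer than $m$ times in $V$, so $|\gamma|\le2\binom m3+2m\binom m2\le2m^3$. The ordering $v$ is decreasing during the first arrow and increasing during the third. Putting $j=m-1-h$, we get
\[
|\omega(\gamma)|=\sum_{j=1}^{m-2}j(m-1-j)\min(j,m-j)\ge cm^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
By Lemma~\ref{forget}, a loop in $\mb Y_{n,k}$ lifts to the other two complexes with at most $17$ times its length, and fillings of the lifts project to fillings of the loop. So it suffices to treat $\mb Y_{n,k}$.

For $\delta$, apply Lemma~\ref{area} with $\ell=\min(\lfloor L/4\rfloor,k^2n)$, and repeat the loop $\lfloor L/4\ell\rfloor$ times. For $\delta^*$, let $m$ be the largest even integer with $m\le k$ and $2m^3\le L$. If $m\ge4$, repeat the loop of Lemma~\ref{pentagons} $\lfloor L/2m^3\rfloor$ times. Otherwise $\min(L^{1/3},k)$ is bounded, and we repeat the boundary of one pentagon $\lfloor L/5\rfloor$ times. In this case the weight is the signed count of one fixed replacement $Sac\to Sbd$ that occurs in the pentagon; it vanishes on quadrilaterals.
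\end{proof}

\section{Open Questions}\label{questions}

\begin{enumerate}[wide, labelindent=0pt, label=\textbf{(\arabic*)}]
\item For short loops of plabic graphs, the bounds that are uniform in $n$ leave a gap: $\delta$ lies between orders $L^2$ and $L^4$, and $\delta^*$ between $L^{4/3}$ and $L^2$. Are the lower bounds of Theorem~\ref{sharp}(2) sharp for all $L$? Our argument is wasteful when the moves occupy a thin annulus, since the sweeps also pass through the hole.

\item The lower bounds concern the cyclic connectivity. What is the best coefficient for an individual $\pi$? For instance, if the positroid cell has dimension $D$, is $\delta(L)=O(D^{3/2}L)$?

\item For $Z(n,d)$ with $d$ fixed and $n$ large, our upper and lower bounds on $\delta$ differ by a factor of order $d$. What is the exact coefficient?

\item What is the optimal isoperimetric inequality for double wiring diagrams?
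\end{enumerate}

\appendix
\section{Double Wiring Diagrams}

A \emph{double wiring diagram}~\cite{FZ} is a shuffle of a red and a blue reduced word for the longest element of $S_n$, up to isotopy. An isotopy exchanges adjacent letters which either have the same color and indices at least two apart, or have different colors and different indices. A \emph{flip} is a braid move in one color, or an exchange of an adjacent red $s_i$ and blue $s_i$. The following was conjectured in \cite[Section~7]{BW}. It is close in spirit to Tits's theorem on loops of reduced words (see \cite[Chapter~2]{Ron}), applied to $S_n\times S_n$. We give a direct proof along the lines of Lemma~\ref{strip}.

\begin{theorem}
The fundamental group of the flip graph of double wiring diagrams is generated by cycles of sizes $4$, $5$, and $8$.
\end{theorem}

\begin{proof}
Lift a given loop to a loop of shuffles, whose steps are flips and isotopies. Two steps at disjoint positions span a square, whose image in the flip graph is a 4-cycle or is trivial.

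A \emph{sorting path} repeatedly exchanges a blue letter with a red letter immediately to its right, until all red letters come first. Two such exchanges that are available at the same time are disjoint. By induction on the length, any two sorting paths from the same shuffle therefore differ by squares.

Consider a step of our loop. If it exchanges letters of different colors, it is the first step of a sorting path from one of its ends. Otherwise it changes a block of two or three letters of one color. In that case, choose sorting paths from its two ends in which the block travels as a unit. The strip between them consists of squares, together with one loop each time the block passes a letter of the other color. For a block of two letters, this loop has at most two flips and is trivial. For a braid move, it has two braid flips and either zero or three other flips, so it is trivial or a 5-cycle.

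Modulo 4-cycles and 5-cycles we may thus assume that all red letters come first throughout the loop. Using squares again, we write it as a red loop followed by a blue loop. Commutation classes of reduced words of the longest element are the tilings of $Z(n,2)$, so Theorem~\ref{main}(1) decomposes both loops into cycles of sizes $4$ and $8$.
\end{proof}

\end{document}
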